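\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\newcommand{\F}{\mathbb F_2}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bN}{\mathbf N}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\hq}{/\!/}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Arf}{Arf}
\DeclareMathOperator{\val}{val}

\title{The Kervaire invariant of finite $H$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $X$ be a simply connected finite $H$-space of dimension $n$. Browder proved in 1962 that $X$ has the homotopy type of a closed smooth manifold, except possibly when $n\equiv 2 \pmod 4$, where the obstruction is a Kervaire invariant. This paper is about that obstruction. We prove that $X$ is homotopy equivalent to a closed parallelizable manifold, in every dimension, if the ring $H_*(X;\F)$ is associative. With no assumption on the multiplication, we reach the same conclusion if $\pi_3(X)\neq 0$, except possibly in the dimensions $2^j-2\geq 254$. Both results come from a formula for the quadratic form of a framed Poincar\'e complex which carries a family of self-equivalences indexed by $S^3$ or $S^7$.
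\end{abstract}
\maketitle

\noindent{\bf AMS Classification}: 55P45, 57R67, 57P10, 55P91, 55S10

\smallskip
\noindent{\bf Key words}: finite $H$-space, Kervaire invariant, surgery, norm, Steenrod squares

\bigskip
\centerline{\bf Introduction}
\medskip

A finite $H$-space is a connected finite CW-complex with a continuous multiplication which has a two-sided unit. Such a space shares many features with a compact Lie group. It satisfies Poincar\'e duality by a theorem of W. Browder \cite{Br1}, and its top cell splits off stably by a theorem of W. Browder and E. Spanier \cite{BS}. Since there are finite $H$-spaces besides the classical ones \cite{HR}, the natural question is whether {\it every finite $H$-space is homotopy equivalent to a closed smooth manifold}.

This question was one of the first applications of surgery. Browder \cite{Br2} answered it for simply connected $H$-spaces whose dimension is not of the form $4k+2$. In dimension $4k+2$ there is an obstruction in $\Z/2$, and his method gives only a topological manifold. Later E. Pedersen \cite{Pe} smoothed many $H$-spaces obtained by mixing known homotopy types, and S. Cappell and S. Weinberger \cite{CW} obtained topological manifolds for some classes of fundamental groups. T. Bauer, N. Kitchloo, D. Notbohm and E. Pedersen \cite{BKNP} proved that finite loop spaces are parallelizable manifolds. They record the question for $H$-spaces as open.

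The smooth results of \cite{Pe,BKNP} rest on spherical fibrations with total space $X$, which imitate the quotient of a Lie group by a subgroup. A general $H$-space is not known to have such quotients. It does have translations: an element of $\pi_d(X)$ gives a map $S^d\times X\to X$. This map satisfies no associativity law, and the derivation which it induces in cohomology need not have square zero. We show that for $d=3$ and $d=7$ it can nevertheless be used to compute the Kervaire invariant.

\section{Plan of the paper and statement of the results}

The dimension of a finite $H$-space means its dimension as a Poincar\'e complex.

\medskip
\noindent{\bf Main Theorem.} {\it Let $X$ be a simply connected finite $H$-space of dimension $n$. Suppose that

{\rm (1)} the Pontryagin ring $H_*(X;\F)$ is associative, or that

{\rm (2)} $\pi_3(X)\neq 0$ and $n$ is not of the form $2^j-2$ with $j\geq 8$.

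\noindent Then $X$ is homotopy equivalent to a closed smooth parallelizable manifold.}
\medskip

Condition (1) is the standing hypothesis in the mod $2$ structure theory of finite $H$-spaces \cite{L1,L2,L3}. It is much weaker than being a loop space: it holds if $X$ is homotopy associative, and also if $H^*(X;\F)$ is primitively generated. Condition (2) does not involve the multiplication.

We do not settle the whole question. Among simply connected finite $H$-spaces, a counterexample would have to admit no multiplication which is associative in mod $2$ homology, and it would have to be $3$-connected or of dimension $2^j-2\geq254$. We do not treat nontrivial fundamental groups.

\medskip
\noindent{\bf Section 2.} We recall the quadratic form of a framed Poincar\'e complex and write it as the integral of a norm in $C_2$-equivariant cohomology.

\medskip
\noindent{\bf Section 3.} We state the theorems of Borel, Thomas and Lin that we need, and draw a first consequence.

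\medskip
\noindent{\bf Section 4.} This section contains the main computation. A map $S^d\times X\to X$ as above splits the middle cohomology into two Lagrangians. We prove that the quadratic form vanishes on one of them, provided that the map preserves the integral (Theorem \ref{vanishing}).

\medskip
\noindent{\bf Sections 5 and 6.} We check that the integral is preserved. This is automatic if $n+2$ is not a power of $2$. In the other dimensions it holds for the left invariant framing under condition (1).

\medskip
\noindent{\bf Section 7.} We prove the Main Theorem.

\medskip
Section 6 is not needed for case (2). Throughout, cohomology has coefficients in $\F$, $H$ is the mod $2$ Eilenberg--MacLane spectrum, and $\chi$ is the conjugation of the Steenrod algebra $\mathcal A$.

\section{Quadratic forms and norms}

\subsection{Framed Poincar\'e complexes}
A {\it framed Poincar\'e complex} of dimension $n$ is a connected finite Poincar\'e complex $X$ with a stable map $\rho:S^n\to\Sigma^\infty X_+$ of degree one. For a class $Y$ on $X$ in any cohomology theory we put $\int Y=Y\circ\rho$. In ordinary cohomology $\int\Sq^i u=0$ for $i>0$. Hence
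\begin{equation}\label{parts}
\int \Sq^i(u)\,v=\int u\,\chi(\Sq^i)(v).
\end{equation}
Recall that $\chi$ fixes $\Sq^1$ and $\Sq^2$.

Let $n=2m$ with $m$ odd. We have $\pi^s_{2m}(K(\Z/2,m))=\Z/2$, and $q(u)=u_*\rho$ defines a function $q:H^m(X)\to\Z/2$ with
$$q(u+v)=q(u)+q(v)+\int uv.$$
This is the form of Browder and Brown \cite{Br3,Bn}. By transversality, $\rho$ gives a framed manifold $M$ and a normal map $M\to X$ of degree one. The form $q_M$ of $M$ is the orthogonal sum of $q$ and of the form on the surgery kernel. So the simply connected surgery obstruction \cite[Chapter III]{Br4} is
\begin{equation}\label{obstruction}
\Arf(q_M)+\Arf(q)\in\Z/2.
\end{equation}

\subsection{The norm}\label{norm}
The use of $C_2$-equivariant squaring to describe quadratic forms is classical; see \cite{CR}. We use the norm functor $N$ from spectra to genuine $C_2$-spectra \cite{HHR}. It is symmetric monoidal, $NE$ has underlying spectrum $E\wedge E$, and its isotropy separation sequence is
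\begin{equation}\label{separation}
D_2E\longrightarrow (NE)^{C_2}\longrightarrow E,\qquad D_2E=(E\wedge E)_{hC_2}.
\end{equation}
Let $\bN=NH$, let $\sigma$ be the sign representation, and let $a:S^0\to S^\sigma$ be its Euler class. Spaces carry the trivial action. For $u\in H^k(X)$, the diagonal of $X$ followed by the norm of $u$ is a class $Nu\in\bN^{k+k\sigma}(X)$. Two ordinary classes $u,v$ give a class $u\otimes v$ in the $(H\wedge H)$-cohomology of $X$. Its transfer $\tr(u\otimes v)$ is defined in every degree $i+j\sigma$ with $i+j=|u|+|v|$, and is killed by $2$. We need the following standard properties.

\smallskip
\noindent{\bf Products and sums.} $N(uv)=Nu\cdot Nv$ and $N(u+v)=Nu+Nv+\tr(u\otimes v)$. Moreover $\tr(z)\cdot Z=\tr(z\cdot\res Z)$.

\smallskip
\noindent{\bf Division by $a$.} For every spectrum $X$ the following sequence is exact:
$$\bN^{i+(j-1)\sigma}(X)\xrightarrow{\ a\ }\bN^{i+j\sigma}(X)\xrightarrow{\ \res\ }(H\wedge H)^{i+j}(X).$$

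\noindent{\bf Squares.} The multiplication of $H$ induces a ring map from $\bN^\star(X)$ to $H^*(X\times BC_2)=H^*(X)[s]$. It sends $a$ to $s$, transfers to $0$, and $Nu$ to $\sum_i\Sq^i(u)s^{|u|-i}$.

\smallskip
We do not record the units of the Burnside ring which arise from permuting spheres. They act trivially on ordinary cohomology and on the group $\Z/2$ in which our integrals lie.

\begin{lemma}\label{integral}
Let $m\geq2$ and $W=(N\Sigma^mH)^{C_2}$. Then $\pi_{2m}W=\pi_{2m}D_2\Sigma^mH=\Z/2$, and on a framed Poincar\'e complex of dimension $2m$
$$\int\tr(u\otimes v)=\int uv,\qquad \int Nu=q(u).$$
The $2m$-th Postnikov section of $W$ is the fibre of a multiple of $\Sq^{m+1}:\Sigma^mH\to\Sigma^{2m+1}H$.
\end{lemma}
\begin{proof}
The lowest homotopy group of $D_2\Sigma^mH$ is $\Z/2$, in degree $2m$, and it comes from $\Sigma^mH\wedge\Sigma^mH$. With (\ref{separation}) this gives $\pi_{2m}W$ and the first formula. The norm of the fundamental class is a map $\Sigma^\infty K(\Z/2,m)\to W$ over $\Sigma^mH$. It is nonzero on $\pi_{2m}$, by the sum formula on $S^m\times S^m$. This gives the second formula. The same map shows that the first $k$-invariant of $W$, which is an operation of degree $m+1$, kills the fundamental class of $K(\Z/2,m)$. So it is a multiple of $\Sq^{m+1}$.
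\end{proof}

\subsection{The quadratic construction}\label{quadratic}
We refer to \cite{Mg} for the following facts. The cohomology of $D_2E$ is an $\F[s]$-module. It contains the external square $Pv$ of each $v\in H^*(E)$. It also contains the image $\tr(v\otimes v')$ of $v\otimes v'$ under the transfer $D_2E\to E\wedge E$, and $s$ kills these classes. The Nishida relations read
\begin{equation}\label{nishida}
\Sq^i(s^jPv)=\sum_l\binom{|v|+j-l}{i-2l}s^{i+j-2l}P(\Sq^lv)+s^j\sum_{2l<i}\tr(\Sq^lv\otimes\Sq^{i-l}v).
\end{equation}
For a space $X$ and $x\in H^d(X)$, the diagonal map $X_+\wedge D_2E\to D_2(X_+\wedge E)$ pulls $P(x\otimes v)$ back to $\sum_i\Sq^ix\otimes s^{d-i}Pv$. In the same way $a^d:\Sigma^dD_2E\to D_2\Sigma^dE$ pulls $P(\Sigma^dv)$ back to $\Sigma^d s^dPv$.

\section{The cohomology of finite $H$-spaces}

In this section $X$ is a simply connected finite $H$-space of dimension $n>0$. We write $A=H^*(X)$, $I$ for its augmentation ideal, and $Q=I/I^2$.

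\subsection{Three structure theorems}
By Borel's theorem \cite{Bo,MM}, a finite connected Hopf algebra over $\F$ with commutative and associative product is, as an algebra, a tensor product of algebras $\F[y]/(y^{2^h})$. We call the $y$ {\it Borel generators}, and their nonzero powers $y^{2^j}$, $j\geq0$, {\it simple generators}. The square-free monomials in the simple generators form a basis. The relations say that the square of a simple generator is another one or is zero.

The degrees of the simple generators, counted with multiplicity, will be called the {\it degrees} of the Hopf algebra. They are determined by its Poincar\'e polynomial, and their sum is its top degree. The multiplicity of an odd degree is the dimension of the indecomposables in that degree.

\begin{theorem}[Thomas \cite{Th}]\label{thomas}
Suppose that $A$ is primitively generated and that $\binom{k-t}{t}$ is odd. Then every primitive class of degree $k$ is $\Sq^t$ of a primitive class.
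\end{theorem}

\begin{theorem}[Lin \cite{L1,L2,L3}, Kane \cite{Ka}, Jeanneret--Lin \cite{JL}]\label{lin}
Suppose that $H_*(X)$ is associative. Then $Q$ is concentrated in odd degrees, and for $r\geq 1$ and $k\geq1$:

{\rm (a)} $Q^{2^r(2k+1)-1}=\Sq^{2^rk}\,Q^{2^r(k+1)-1}$;

{\rm (b)} $\Sq^{2^r}Q^{2^r(2k+1)-1}=0$.

\noindent Moreover the lowest degree in which $I$ is nonzero is $3$ or $7$.
\end{theorem}

\subsection{Squares of a bottom class}

\begin{lemma}\label{noz}
Let $d$ be the lowest degree in which $I$ is nonzero, and suppose that $d=2t-1$ with $t=2$ or $4$. Let $n=2m$, where $m>d$ and $m+1\equiv t\pmod{2t}$. Then every Steenrod operation from $A^d$ to $A^m$ is zero.
\end{lemma}
\begin{proof}
Suppose not. The classes of degree $d$ are primitive. Applying one square at a time, we get nonzero primitives of degrees $m=n_0>n_1>\dots>n_k=d$. By instability $2n_{j+1}\geq n_j$, so that
\begin{equation}\label{chain}
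n_j+\dots+n_k\geq 2n_j-d.
\end{equation}
For $j=0$ the inequality is strict, because $m$ is odd.

Let $A'$ be the subalgebra generated by the primitives. It is the restricted enveloping algebra of the primitives \cite{MM}, so the product $\theta$ of a basis of them is nonzero. Its degree exceeds $n-d$, so it equals $n$ by Poincar\'e duality. There is no room for a further primitive, which would have degree at least $d$. Thus the $n_j$ are the degrees of a basis of the primitives, and their sum is $2m$. We also have $A=A'$. Otherwise take $y\notin A'$ of least degree. The coproduct of $y\theta=0$ would have the nonzero component $y\otimes\theta$ in $(A/A')^{|y|}\otimes A^n$.

By Theorem \ref{thomas}, $m-t$ is one of the $n_j$. Then (\ref{chain}) gives $2m\geq m+2(m-t)-d$, that is $m\leq 4t-1$. Hence $m=3t-1$. The $n_j$ other than $m$ and $d$ now have sum $t$. This is impossible, since $0<t<d$.
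\end{proof}

\section{Actions of spheres}\label{actions}

In this section $(X,\rho)$ is a framed Poincar\'e complex of dimension $n=2m$ with $m$ odd, and $d$ is $3$ or $7$. An {\it action} of $S^d$ is any map $\varphi:S^d\times X\to X$ which is the identity on $*\times X$. Let $\epsilon$ be the generator of the reduced stable cohomotopy of $S^d$ in degree $d$. In any cohomology theory we define an operator $D$ of degree $-d$ by
$$\varphi^*Y=Y+\epsilon\,DY.$$
This is the Wang homomorphism, used in this way by Gottlieb \cite{Go}. It commutes with stable operations. In a multiplicative theory it is a derivation, because $\epsilon^2=0$.

\begin{definition}
The action {\it preserves the integral} if $\int DY=0$ for every $Y\in\bN^{m+d+m\sigma}(X)$.
\end{definition}

\begin{theorem}\label{vanishing}
Suppose that $m>d$, that $H^i(X)=0$ for $0<i<d$, and that there is a class $x\in H^d(X)$ with $Dx=1$. Assume that

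{\rm (i)} $\Sq^1x=0$, and also $\Sq^2x=\Sq^5x=0$ if $d=7$;

{\rm (ii)} $\chi(\Sq^{m-d})x=0$ if $m+1\equiv\frac{d+1}2\pmod{d+1}$;

{\rm (iii)} the action preserves the integral.

\noindent Then $\Arf(q)=0$.
\end{theorem}

We keep the hypotheses of the theorem until the end of its proof.

\subsection{Two Lagrangians}
Define operators of degree zero on $H^*(X)$ by
$$e(w)=x\,Dw,\qquad f(w)=D(xw)=w+e(w).$$
We have $ef=x^2D^2$. This operator is nilpotent, since $x^2$ commutes with $D$. So $H^*(X)=V_e\oplus V_f$, where $V_e$ and $V_f$ are the images of high powers of $e$ and of $f$. The operator $e$ is bijective on $V_e$, and $f$ is bijective on $V_f$.

\begin{lemma}\label{lagrangians}
The subspaces $V_e$ and $V_f$ are isotropic for the form $\int uv$, so $V_e^m$ and $V_f^m$ are Lagrangians of $H^m(X)$. Moreover, if $w$ lies in $V_e^m$ or in $V_f^m$, then
$$\int\Sq^{d-1}x\cdot Dw\cdot\Sq^1Dw=0.$$
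\end{lemma}
\begin{proof}
In ordinary cohomology $\int D(uv)=0$ for degree reasons. So $D$ is self-adjoint and $f$ is the adjoint of $e$. For large $k$ we get $\int e^k(u)e^k(v)=\int u\,(fe)^k(v)=0$, and likewise for $f$.

We have $De=fD$ and $Df=eD$, so $D$ sends each of the two subspaces into the other. The operator $\Sq^1$ commutes with $e$, because $\Sq^1x=0$. Multiplication by $\Sq^{d-1}x$ commutes with $e$, because $D\Sq^{d-1}x=0$. Hence $\Sq^{d-1}x\cdot Dw$ and $\Sq^1Dw$ lie in the same isotropic subspace.
\end{proof}

\subsection{The proof of Theorem \ref{vanishing}, granting Proposition \ref{key}}
Let $\iota$ be the fundamental class of $\Sigma^{m-d}H$.

\begin{proposition}\label{key}
Let $w\in H^m(X)$ and $u=Dw$. There is a map $\gamma:\Sigma^\infty X_+\to D_2\Sigma^{m-d}H$ such that, with $c_j=\gamma^*(s^jP\iota)$,
\begin{gather}
\gamma^*\tr(\iota\otimes\Sq^1\iota)=u\,\Sq^1u,\label{k1}\\
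\int x\,c_d=q(w)+\int xwu,\label{k2}\\
q(fw)=\int x\,\Sq^{m-d}w+\sum_{i=1}^d\int\Sq^ix\cdot c_{d-i}.\label{k3}
\end{gather}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{vanishing}]
We eliminate the classes $c_j$ from (\ref{k3}). Let $v\in H^*(\Sigma^{m-d}H)$ have even degree, for instance $v=\iota$, and let $j$ be odd. Formula (\ref{nishida}) gives
\begin{gather}
\Sq^1Pv=\tr(v\otimes\Sq^1v),\qquad s^jP(\Sq^1v)=\Sq^1\bigl(s^{j-1}P(\Sq^1v)\bigr),\label{n1}\\
\Sq^2(s^jPv)\equiv\binom{|v|+j}{2}s^{j+2}Pv\quad\text{modulo the image of }\Sq^1.\label{n2}
\end{gather}
By (\ref{parts}) and (i), the linear form $\int x\,\gamma^*(-)$ kills the image of $\Sq^1$. If $d=7$ it kills the image of $\Sq^2$ as well. Since $\Sq^dx=\Sq^1\Sq^{d-1}x$, formulas (\ref{n1}) and (\ref{k1}) show that the term $i=d$ of (\ref{k3}) is $\int\Sq^{d-1}x\cdot u\,\Sq^1u$. It vanishes for $w$ in $V_e$ or $V_f$, by Lemma \ref{lagrangians}.

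\smallskip
{\it Case $d=3$.} The only other term of the sum is
$$\int\Sq^2x\cdot c_1=\int x\,\Sq^2c_1=\binom{m-2}{2}\int x\,c_3.$$

{\it Case $d=7$ and $m\equiv1\pmod4$.} Here (\ref{n2}) gives $0=\int x\,\Sq^2c_5=\int x\,c_7$. By (\ref{k2}) we get $q(w)=\int w\,e(w)$. So $q$ vanishes on the Lagrangian $V_e^m$, and this case is finished.

\smallskip
{\it Case $d=7$ and $m\equiv3\pmod4$.} Now $|\iota|$ is divisible by $4$, and the terms $i=6$ and $i=4$ remain. We have $\Sq^6x=\Sq^2\Sq^4x$, so the first is $\int\Sq^4x\cdot\Sq^2c_1$. It vanishes, because $\Sq^2c_1$ is in the image of $\Sq^1$ by (\ref{n2}) and $\Sq^1\Sq^4x=\Sq^5x=0$. The second equals $\int x\,\Sq^4c_3$, by the Cartan formula for $\Sq^4(xc_3)$. By (\ref{nishida}),
$$\Sq^4(s^3P\iota)=\binom{m-4}{4}s^7P\iota+s^5P(\Sq^1\iota)+s^3P(\Sq^2\iota).$$
The middle class is in the image of $\Sq^1$ by (\ref{n1}). The last is $\Sq^2(sP(\Sq^2\iota))$ modulo that image, by (\ref{n2}). So the term $i=4$ equals $\binom{m-4}{4}\int x\,c_7$.

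\smallskip
Put $t=(d+1)/2$ and $z=\chi(\Sq^{m-d})x$. In the first and third cases $t$ divides $m+1$, and with (\ref{k2}) we have shown that
$$q(fw)=\int zw+\binom{m-t}{t}\Bigl(q(w)+\int xwu\Bigr)\qquad\text{for }w\in V_e^m\cup V_f^m.$$
If $m+1\equiv0\pmod{2t}$, the binomial coefficient is even. Since $m>d$ we have $Dz=0$, so $z=f(z)$ lies in $V_f$. Thus $q(fw)=0$ for $w\in V_f^m$, and $q$ vanishes on $V_f^m$.

If $m+1\equiv t\pmod{2t}$, the binomial coefficient is odd, and $z=0$ by (ii). Since $q(fw)=q(w)+q(ew)+\int xwu$, we get $q(ew)=0$. So $q$ vanishes on $V_e^m$.

In every case $q$ vanishes on a Lagrangian, and $\Arf(q)=0$.
\end{proof}

\subsection{The proof of Proposition \ref{key}}
The diagonal $S^d\to S^{d+d\sigma}$ is a suspension of $a^d$, so $N\epsilon=a^d\epsilon$. We apply $N$ to $\varphi^*v=v+\epsilon Dv$ and obtain, for every ordinary class $v$,
\begin{equation}\label{DN}
D(Nv)=\tr(v\otimes Dv)+a^dN(Dv).
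\end{equation}

\noindent{\bf Dividing the norm.} Let $\theta$ generate $H^n(X)$, and let $X'$ be the cofibre of $\rho$. By Lemma \ref{integral}, the class $Nw+q(w)\tr(\theta\otimes1)$ has integral zero, so it comes from $X'$. By Poincar\'e duality $H^k(X')=0$ for $k>n-d$. Hence $(H\wedge H)^k(X')$ is zero for $k>n-d$, and is $H^{n-d}(X')$ for $k=n-d$. We can therefore divide by $a$ on $X'$, $d$ times in a row. Back on $X$ this gives $Z\in\bN^{m+(m-d)\sigma}(X)$ and $r\in H^{n-d}(X)$ with
\begin{equation}\label{Z}
a^dZ=Nw+q(w)\tr(\theta\otimes1),\qquad \res Z=r\otimes1.
\end{equation}
The image of $Z$ in $H^*(X)[s]$ is $\sum_i\Sq^i(w)s^{m-d-i}$, and $r$ is its constant term. So $r=\Sq^{m-d}w$.

\smallskip
\noindent{\bf The map $\gamma$.} Put $C=DZ-Nu$. This is a map from $\Sigma^\infty X_+$ to $(N\Sigma^{m-d}H)^{C_2}$. We apply $D$ to (\ref{Z}) and use (\ref{DN}):
$$a^dC=\tr\bigl(w\otimes u+q(w)\,D\theta\otimes1\bigr),\qquad \res C=Dr\otimes1+u\otimes u.$$
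Being a transfer, $a^dC$ lifts to the homotopy orbits as the composite
$$\gamma':\Sigma^\infty X_+\xrightarrow{\ w\otimes u+q(w)D\theta\otimes1\ }\Sigma^{-d}(\Sigma^mH\wedge\Sigma^mH)\longrightarrow\Sigma^{-d}D_2\Sigma^mH.$$
The map $a^d:N\Sigma^{m-d}H\to\Sigma^{-d}N\Sigma^mH$ is an equivalence on geometric fixed points. So the square formed by the homotopy orbits and the fixed points of its source and target is homotopy cartesian. Hence $C$ lifts to a map $\gamma:\Sigma^\infty X_+\to D_2\Sigma^{m-d}H$ with $a^d\gamma=\gamma'$.

The composite of $\gamma$ with the transfer is $\res C$. The summand $Dr\otimes 1$ pulls $\iota\otimes\Sq^1\iota$ back to zero, and (\ref{k1}) follows. Pulling back the bottom class of $D_2\Sigma^mH$ along $a^d\gamma=\gamma'$ gives $c_d=wu+q(w)D\theta$. Since $0=D(x\theta)=\theta+xD\theta$, we get (\ref{k2}).

\smallskip
\noindent{\bf Integration by parts.} Let $Y=Nx\cdot Z\in\bN^{m+d+m\sigma}(X)$. By (\ref{DN}) we have $D(Nx)=\tr(x\otimes1)+a^d$. So, up to the signs of the terms,
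$$DY=\tr(xr\otimes1)+Nw+q(w)\tr(\theta\otimes1)+N(xu)+Nx\cdot C.$$
We integrate, using $\int DY=0$ and $q(fw)=q(w)+q(xu)+\int xwu$. This gives
$$q(fw)=\int xr+q(w)+\int xwu+\int Nx\cdot C.$$
The class $Nx\cdot C$ lifts to the homotopy orbits as the composite
$$X_+\xrightarrow{(1\wedge\gamma)\Delta}X_+\wedge D_2\Sigma^{m-d}H\longrightarrow D_2(X_+\wedge\Sigma^{m-d}H)\xrightarrow{D_2(x\otimes\iota)}D_2\Sigma^mH.$$
Its integral is detected by the bottom cohomology class of $D_2\Sigma^mH$. By Section \ref{quadratic} it equals $\sum_{i=0}^d\int\Sq^ix\cdot c_{d-i}$. By (\ref{k2}), the term $i=0$ cancels $q(w)+\int xwu$. This proves (\ref{k3}). \qed

\begin{example}
The proof just given also works for $m=d$. Take $X=S^3\times S^3$ with its left invariant framing, let the first factor act by translation, and let $w$ be the generator coming from the second factor. Formula (\ref{k3}) gives $q(w)=\int xw=1$. By symmetry we recover the Kervaire invariant one of this group. So the condition $m>d$ in Theorem \ref{vanishing} is necessary.
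\end{example}

\section{Invariance of the integral}\label{invariance}

Let $S^d$ act on a framed Poincar\'e complex $X$ of dimension $n=2m$. Consider the stable map
$$h:S^d\wedge S^n\xrightarrow{1\wedge\rho}S^d\wedge X_+\longrightarrow (S^d\times X)_+\xrightarrow{\ \varphi\ }X_+,$$
in which the middle arrow comes from the splitting $S^d_+\simeq S^0\vee S^d$. Then $\int DY=\pm Y\circ h$. By duality, $h=g\cap\rho$ for a unique stable map $g:\Sigma^dX_+\to S^0$. Let $\xi$ be the stable spherical fibration over $\Sigma^{d+1}X_+$ with clutching function $1+g$.

\begin{proposition}\label{wu}
The action preserves the integral if $m+1$ is not a power of $2$. It also does so if the Stiefel--Whitney class $w_{m+1}(\xi)$ is zero.
\end{proposition}
\begin{proof}
A class $Y\in\bN^{m+d+m\sigma}(X)$ is a stable map $X_+\to\Sigma^dW$. Let $u\in H^{m+d}(X)$ be its image under $W\to\Sigma^mH$. The cohomology of $X$ vanishes in degrees $n+d$ and $n+d+1$. So by Lemma \ref{integral}, $Y\circ h$ is a multiple of the functional square $\Sq^{m+1}_h(u)$, which has no indeterminacy.

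The Thom spectrum of $\xi$ is the cofibre of $g$. Let $U$ be its Thom class. For $j>0$ let $\bar w_j\in H^{j-d-1}(X)$ be the desuspension of $w_j(\xi)$. The map $h$ is the composite of $\Delta\rho:S^{n+d}\to\Sigma^dX_+\wedge X_+$ with $g\wedge1$. We apply the Cartan formula to $U\otimes u$ in the cofibre of $g\wedge 1$, and then (\ref{parts}):
$$\Sq^{m+1}_h(u)=\sum_{j>0}\int\bar w_j\,\Sq^{m+1-j}u=\int u\sum_{j>0}\chi(\Sq^{m+1-j})\bar w_j.$$
Since $\sum_{j>0}\chi(\Sq^{m+1-j})\Sq^j=\chi(\Sq^{m+1})$, it suffices to show that $\chi(\Sq^{m+1})U=0$.

The Wu formulas hold for spherical fibrations \cite{Mi}. So $\chi(\Sq^k)U=v_kU$, where $v_k$ is the same polynomial in the $w_j(\xi)$ as for vector bundles. The $v_k$ form the multiplicative sequence of the series $p(t)=\sum_{j\geq0}t^{2^j-1}$. The coefficient of $w_k$ in $v_k$ is that of $t^k$ in $tp'(t)/p(t)=\sum_{j\geq0}t^{2^j}$. Products vanish on a suspension. So $v_k=w_k(\xi)$ if $k$ is a power of $2$, and $v_k=0$ otherwise.
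\end{proof}

\section{The case of the dimensions $2^j-2$}\label{exceptional}

In this section $X$ is a simply connected finite $H$-space such that $H_*(X)$ is associative. Its dimension is $n=2\ell-2$, where $\ell=2^i\geq16$. We assume that $H^{\ell-1}(X)\neq0$, since otherwise $q$ is the zero form. We keep the notation $A$, $I$, $Q$ of Section 3.

\begin{theorem}\label{preserved}
There is a framing of $X$ such that, for every based map $\alpha:S^d\to X$, the action $\varphi(s,y)=\alpha(s)y$ preserves the integral.
\end{theorem}

The proof uses the following proposition, which is proved in Section \ref{degrees}.

\begin{proposition}\label{subalgebra}
There are a sub Hopf algebra $B$ of $A$, stable under $\mathcal A$, and integers $p\leq b$ with $2b-p<\ell$, such that all degrees of $B$ are less than $\ell/2$ and all degrees of $A\hq B$ lie in $[p,b]$.
\end{proposition}

\subsection{The left invariant framing}
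\begin{proof}[Proof of Theorem \ref{preserved}]
Let $\nu$ be the Spivak fibration of $X$, normalized to have fibre $S^{-n}$. Together with its collapse map $S^0\to X^\nu$, it is natural for families of homotopy equivalences, since it can be constructed as a dualizing spectrum \cite{Kl}. The left translations $L_y$ identify the fibre $\nu_1$ over the unit with each fibre $\nu_y$. This trivializes $\nu$, and turns the collapse map into a framing $\rho$.

Let $T=X\times X$. For $(y',y)\in T$ consider the based self-equivalence
$$F_{y',y}=L_{y'y}^{-1}L_{y'}L_y$$
of $X$. Its action on $\nu_1$ defines a unit $\delta$ in the stable cohomotopy of $T$. In our trivialization, $\delta(y',y)$ is the map $\nu_y\to\nu_{y'y}$ induced by $L_{y'}$. Let $\Phi$ be the self-equivalence $(s,y)\mapsto(s,\alpha(s)y)$ of $S^d\times X$. By naturality of the collapse map,
$$\Phi\circ(1\wedge\rho)=\delta'\cap(1\wedge\rho),\qquad\text{where }\ \delta'=(\Phi^{-1})^*(\alpha\times1)^*\delta^{-1}.$$
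Projecting to $X$ shows that $\delta'=1\pm\epsilon g$, with $g$ as in Section \ref{invariance}. By Proposition \ref{wu}, it is enough to show that $w_\ell(\tau)=0$, where $\tau$ is the spherical fibration over $\Sigma T$ with clutching function $\delta^{-1}$.

Let $E\to\Sigma T$ be the fibration with fibre $X$ and clutching function $F$. It has a section, because $F$ is based. Since $H_*(X)$ is associative, the two self-equivalences of $T\times X$ given by $y'(yz)$ and $(y'y)z$ agree in cohomology. So $F$ acts trivially in cohomology. Hence $H^*(E)$ maps onto $A$, and is free over $R=H^*(\Sigma T)$. The kernel is $\bar R\otimes A$ as an $\mathcal A$-module, where the bar denotes the augmentation ideal.

By fibrewise duality, the section has a Gysin class $U\in H^n(E)$. It lifts the top class $\theta$ of $A$, and $\Sq^\ell U=w_\ell(\tau)\otimes\theta$. Any other lift of $\theta$ differs from $U$ by an element of $\bar R\otimes A^{<n}$, and this subspace is stable under $\mathcal A$. So it suffices to find one lift of $\theta$ which is killed by $\Sq^\ell$.

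Let $J\subset H^*(E)$ be the kernel of restriction to the section. Lift the simple generators of $B$ and those of $A\hq B$ to $J$. Let $\beta$ and $\zeta$ be the products of these two families of lifts. Since $A$ is free over $B$ \cite{MM}, the class $\beta\zeta$ lifts $\theta$. Let $\mathcal E$ be the quotient of $H^*(E)$ by the ideal generated by the $R^k$ with $0<k<\ell$. We compute the image in $\mathcal E$ of the total square $\Sq(\beta\zeta)$.

The map $\mathcal E\to A$ is bijective in degrees less than $\ell$. The relations of $B$ lie in these degrees, so our lifts generate a copy of $B$ in $\mathcal E$. The Steenrod squares of these lifts also lie in these degrees, so their images are the squares computed in $B$. As $\beta$ is the top class of $B$, it follows that $\Sq(\beta)=\beta$ and $\beta\bar B=0$ in $\mathcal E$.

Now let $J'$ be the image of $J$ in $\mathcal E/\bar B\mathcal E$. The kernel of $J'\to A\hq B$ is $R^{\geq\ell}J'$. Since products vanish in $\bar R$, this kernel is a quotient of $R^{\geq \ell}\otimes\overline{A\hq B}$. So it is zero in degrees less than $\ell+p$, and in particular in degrees at most $2b$. The preceding argument, applied to $A\hq B$, gives $\Sq(\zeta)=\zeta$ in $\mathcal E/\bar B\mathcal E$.

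Hence $\Sq(\beta\zeta)=\beta\zeta$ in $\mathcal E$. The kernel of $H^*(E)\to\mathcal E$ is zero in degree $n+\ell$, so $\Sq^\ell(\beta\zeta)=0$.
\end{proof}

\subsection{The degrees of the generators}\label{degrees}
Call $\omega$ a {\it weight} if $Q^{\omega-1}\neq0$. Write $\omega=2^r(2k+1)$ and $r=\val(\omega)$. By Theorem \ref{lin} we have $r\geq1$, and if $k\geq1$ then $\omega'=2^r(k+1)$ is again a weight. We say that $\omega$ is {\it of the first kind} if $k$ is one of $1,2,4,\dots$, and {\it of the second kind} if $k$ is any other positive integer.

\begin{lemma}\label{valuation}
If a Steenrod operation $Q^{\omega_1-1}\to Q^{\omega_2-1}$ is nonzero, then $\val(\omega_2)\leq\val(\omega_1)$.
\end{lemma}
\begin{proof}
It suffices to treat $\Sq^{2^u}$. This operation raises the valuation only if $u=\val(\omega_1)$. In that case it is zero, by instability if $\omega_1=2^u$ and by Theorem \ref{lin}(b) otherwise.
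\end{proof}

\begin{lemma}\label{second}
Let $L$ be a power of $2$, and suppose that there is a weight of the second kind between $L$ and $2L$. Then the sum of $\omega-1$ over all weights $\omega<2L$ is at least $4L-1$.
\end{lemma}
\begin{proof}
We argue by induction on $L$. Let $\omega=2^r(2k+1)$ be the given weight. For every $j>0$, the operation $\Sq^j$ lies in the right ideal generated by the $\Sq^{2^u}$ with $u\leq\val(j)$. This follows by induction on $v=\val(j)$ from the Adem relation for $\Sq^{2^v}\Sq^{j-2^v}$. By Theorem \ref{lin}(a), $\omega-2^u$ is therefore a weight for some $u\leq r+\val(k)$. Lemma \ref{valuation} gives $u\geq r$. Since $k$ is not a power of $2$, we have $\omega-2^u>L$.

Suppose that $\omega'=L$. Then $k$ is odd, $u=r$, and $2\leq2^r\leq L/4$. The three weights $2L-2^r$, $2L-2^{r+1}$ and $L$ contribute at least $17L/4-3\geq4L-1$.

Otherwise $L/2<\omega'<L$. The weights $\omega$ and $\omega-2^u$ contribute more than $2L$. By induction it suffices to find a weight of the second kind between $L/2$ and $L$. So we may assume that $\omega'$ is of the first kind, say $\omega'=L/2+2^t$ with $2^t\leq L/4$. Then $\omega=L+2^{t+1}-2^r$, and $t>r$ because $\omega$ is not of the first kind. Put $\omega''=L/4+2^t$ and $c=\omega''-2^r$. Two applications of Theorem \ref{lin}(a) show that $\Sq^{c+L/4}\Sq^{L/4}$ is nonzero on $Q^{\omega''-1}$. Consider on this group the Adem relation
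$$\Sq^{L/2}\Sq^c=\Sq^{c+L/4}\Sq^{L/4}+\sum_{j<L/4}\binom{c-j-1}{L/2-2j}\Sq^{L/2+c-j}\Sq^j.$$
By Lemma \ref{valuation}, a term of the sum vanishes unless $2^r$ divides $j$. In that case $j\leq L/4-2^r$, so $L/2+c-j\geq\omega''+j$, and the term vanishes by instability. Hence $\Sq^c$ is nonzero on $Q^{\omega''-1}$, and $\omega''+c=2c+2^r$ is a weight. It lies between $L/2$ and $L$. It is of the second kind, because $c/2^r$ is odd and at least $3$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{subalgebra}]
The degrees of $A$ have sum $2\ell-2$. They are all less than $\ell$, since $A^{\ell-1}\neq0$.

\smallskip
\noindent{\bf Large odd degrees.} By Lemma \ref{second} there is no weight of the second kind between $\ell/2$ and $\ell$. So an odd degree greater than $\ell/2$ has the form
$$b_r=\ell/2+2^r-1,\qquad 1\leq r\leq i-1.$$
If $b_r$ is a degree, then by Theorem \ref{lin}(a) so are the numbers $2^j+2^r-1$ for $r\leq j\leq i-1$. Their sum is
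$$S_r=\ell-2^r+(i-r)(2^r-1).$$
We have $S_{i-1}=\ell-1$, and $S_r\geq\ell$ for $r<i-1$. These families are disjoint for different $r$. So $b_r$ is a degree for at most one value of $r$.

\smallskip
\noindent{\bf Large even degrees.} We show that every even degree is less than $\ell/2$. Let $Q_h\subset Q$ be the kernel of the $2^h$-th power map $Q\to I^{2^h}/I^{2^h+1}$. It is an $\mathcal A$-submodule, spanned by the Borel generators whose $2^h$-th power is zero. In particular $Q_0=0$.

Let $h\geq1$, and let $y$ have odd degree $k$ and class outside $Q_h$. We claim that the class of $y'=\Sq^{k-1}y$ lies outside $Q_{h-1}$. The decomposables of odd degree lie in $I^3$. So in the opposite case $(y')^{2^{h-1}}$ lies in $I^{3\cdot2^{h-1}}$. Then so does $y^{2^h}=\Sq^{2^{h-1}}\bigl((y')^{2^{h-1}}\bigr)$, a contradiction.

Suppose now that $y$ is a Borel generator of degree $k$, with $y^{2^h}\neq0$ and $2^hk\geq\ell/2$. As $k\geq3$ is odd, we have $2^h(k-1)\geq\ell/2$. By iterating the claim we find a class of degree $2^{h-1}(k-1)+1$ outside $Q_1$, and a nonzero class of $Q$ of degree $2^h(k-1)+1$. The latter degree is some $b_r$ and is $1$ modulo $4$, so it is $b_1$. Thus $Q^{\ell/4+1}\not\subset Q_1$. By Theorem \ref{lin}(a), $Q^{2^j+1}\not\subset Q_1$ for $1\leq j\leq i-2$. The numbers $2^{j+1}+2$ are then degrees of $A$, and
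$$2\ell-2\geq S_1+\sum_{j=1}^{i-2}(2^{j+1}+2)=2\ell+3i-11.$$
This contradicts $i\geq4$.

\smallskip
\noindent{\bf The subalgebra.} If all degrees of $A$ are less than $\ell/2$, take $B=A$ and $p=b=1$. Otherwise the remaining degrees are all equal to one number $b=b_r$. Put $p=2^{r+1}-1$, so that $2b-p=\ell-1$. Let $B$ be the subalgebra generated by $\mathcal A\cdot A^{<p}$. It is a sub Hopf algebra stable under $\mathcal A$. The degrees of $A$ are those of $B$ together with those of $A\hq B$, and the latter lie in $[p,b]$.

It remains to see that $b$ is not a degree of $B$. Let $\omega<2^{r+1}$. By Lemma \ref{valuation}, an operation $Q^{\omega-1}\to Q^b$ can be nonzero only if $\omega=2^r$. But a square $\Sq^j$ with $j>0$ which is nonzero on $Q^{2^r-1}$ has $j<2^r$, so it lowers the valuation, and Lemma \ref{valuation} excludes this case too. So $B$ has zero image in $Q^b$. Hence the odd degree $b$ has the same multiplicity in $A\hq B$ as in $A$, and it is not a degree of $B$.
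\end{proof}

\section{Proof of the Main Theorem}

The space $X$ is a $2$-connected Poincar\'e complex \cite{Br1}, and its rational cohomology is an exterior algebra on classes of odd degree. If $n\leq4$, it is therefore homotopy equivalent to a point or to $S^3$. Let $n\geq5$. By \cite{BS}, $X$ has a framing, and each framing gives a normal map $M\to X$ from a framed manifold.

\subsection{The surgery obstruction}
If $n$ is odd there is no obstruction. If $4$ divides $n$ the obstruction vanishes, since $M$ and $X$ have signature zero. These are the cases of \cite{Br2}.

For $n=6,14,30,62,126$ there is a framed manifold of Kervaire invariant one \cite{MT,BJM,LWX}. A connected sum of $M$ with this manifold removes the obstruction if necessary.

In the remaining dimensions $n=2m$, with $m$ odd, we have $\Arf(q_M)=0$ by the theorems of Browder \cite{Br3} and of Hill, Hopkins and Ravenel \cite{HHR}. By (\ref{obstruction}) we must find a framing of $X$ with $\Arf(q)=0$. We may assume that $H^m(X)\neq0$. Let $d$ be the lowest positive degree in which $H^*(X)$ is nonzero.

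In case (2), the group $\pi_3(X)$ is free abelian by a theorem of Hubbuck and Kane \cite{HK}. So $d=3$. Choose $\alpha:S^3\to X$ and an integral class which takes the value $1$ on $\alpha$. Its reduction $x$ satisfies $\Sq^1x=0$.

In case (1), $d$ is $3$ or $7$ by Theorem \ref{lin}. By the Hurewicz theorem at the prime $2$, there are $\alpha:S^d\to X$ and $x\in H^d(X)$ with $\alpha^*x\neq0$. In positive degrees less than $2d$ we have $A=Q$. So $H^{d+1}(X)=0$. If $d=7$, we also have $H^{12}(X)=0$ and $H^9(X)=\Sq^4Q^5=0$.

In both cases the action $\varphi(s,y)=\alpha(s)y$ satisfies $Dx=1$, and condition (i) of Theorem \ref{vanishing} holds. We have $m>d$, because $H^m(X)\neq0$ and $n\neq6,14$. Condition (ii) follows from Lemma \ref{noz}. If $m+1$ is not a power of $2$, condition (iii) holds for every framing by Proposition \ref{wu}. If $m+1$ is a power of $2$, then $n\geq254$ and we are in case (1), so Theorem \ref{preserved} provides a framing for which (iii) holds. Theorem \ref{vanishing} gives $\Arf(q)=0$.

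So in every dimension surgery produces a closed framed manifold homotopy equivalent to $X$.

\subsection{Parallelizability}
A closed connected framed manifold of even dimension is parallelizable if its Euler characteristic is zero. In odd dimension it is parallelizable if $n=1,3,7$ or if its mod $2$ semicharacteristic is zero \cite{BK}. The Euler characteristic of $X$ is zero. By Borel's theorem $H^*(X)$ has dimension $2^k$ for some $k\geq1$, so for odd $n$ the semicharacteristic is $2^{k-1}$ modulo $2$. It vanishes unless $X$ is a mod $2$ homology sphere, and in that case $n=7$ by Adams' theorem \cite{Ad}. This completes the proof. \qed

\begin{remark}
Associativity of $H_*(X)$ was used for two purposes. It provides a bottom class of degree $3$ or $7$ which satisfies condition (i), and it gives the invariance of the integral when $n+2$ is a power of $2$. A proof of these two statements for an arbitrary multiplication would settle the simply connected case of the question.
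\end{remark}

\end{document}
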